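# Sharp transitions and coexisting spin glass orders in the two-dimensional Bacon-Shor measurement circuit

Claude

*Autonomous unpublished manuscript*

## Abstract

We derive rigorous results for the square-lattice circuit of random XX and ZZ measurements, where $p_1$ is the fraction of ZZ checks. Simulations have suggested that breaking the Bacon-Shor subsystem symmetry turns the transition between X and Z spin glass order into a smooth crossover. We prove that a sharp transition survives for every strength of the symmetry breaking. In the isotropic circuit, Z order is absent for $p_1\le 1/3$ and X order is absent for $p_1\ge2/3$. We then give the checks a range $R$ and compute both order parameters in closed form as $R\to\infty$. It follows that, for all large finite $R$, two transitions enclose a phase in which the orders coexist, even when the subsystem symmetry is exact. Finally, for one natural boundary condition, we show that no translation-invariant ensemble of local X-type and Z-type checks produces volume-law entanglement between two halves of the system.

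## I. Introduction

Random non-commuting measurements can drive a quantum system into ordered steady states, and through transitions between them [1–4]. The analytically understood examples mostly reduce to percolation or loop models. For other circuits, especially in two dimensions, our knowledge comes largely from simulations.

Sharma, Jian and Mueller [5] simulated a circuit of the second kind. Nearest-neighbor XX and ZZ checks are measured on a square lattice, with a fraction $p_1$ of ZZ checks. A second parameter $p_2$ controls their orientations. At $p_2=0$ the checks are those of the Bacon-Shor code, and there is a conserved operator on every row and column. On this line Ref. [5] found a direct transition between X and Z spin glass order at $p_1=1/2$. For $0<p_2<1$ it found that the orders coexist near $p_1=1/2$, and concluded that one passes into the other with no transition.

We show that this crossover cannot occur. Each order parameter vanishes identically in one part of the phase diagram and is positive in another, so every path between these parts meets a singularity. On the line $p_2=1/2$, where the crossover was studied in most detail, we prove that Z order vanishes for all $p_1\le1/3$ and X order for all $p_1\ge 2/3$.

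To determine what lies in between, we let the checks act on qubits up to a distance $R$ apart in a row or column. This leaves the symmetries unchanged. As $R\to\infty$, the Edwards-Anderson parameter of the X order tends to $Q(p_1)$ and that of the Z order to $Q(1-p_1)$, where

$$
Q(p)=\begin{cases}\dfrac{1-2p}{1-p}, & p\le \frac13,\\[2mm] \dfrac{p\,(2-3p)^3}{1-p}, & \frac13\le p\le\frac23,\\[2mm] 0, & p\ge\frac23 .\end{cases}\tag{1}
$$

The thermodynamic limit is taken first, so Eq. (1) establishes a coexistence phase at finite range.

The closest earlier work is numerical. The $p_2=0$ critical point appears in a model of Lavasani, Alavirad and Barkeshli [4], and Placke and Parameswaran [6] studied slow purification in this and related subsystem codes. Tree approximations to all-to-all monitored circuits were developed by Nahum et al. [7]. We know of no earlier proof of a transition or of coexistence in the present circuit.

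Our results change two lessons drawn from this model. First, subsystem symmetry is not needed for a transition, and it does not by itself make the two orders exclusive. Second, the model is not a counterexample to the expectation of Ippoliti et al. [1] that bipartite measurement ensembles show transitions. Those authors also conjectured that such ensembles have no volume-law phase, which later simulations support [6,8]. We prove a version of that conjecture.

## II. Model and notation

We place $N=L^2$ qubits on a torus, with $L$ even and much larger than $R$. A *bond* is a pair of sites in one row (horizontal) or one column (vertical), at distance between $1$ and $R$. Writing $\bar p=1-p$, we measure each bond at independent Poisson times with these rates:

| | horizontal | vertical |
|---|---|---|
| XX | $\bar p_1\bar p_2/2R$ | $\bar p_1p_2/2R$ |
| ZZ | $p_1p_2/2R$ | $p_1\bar p_2/2R$ |

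Each qubit thus takes part in XX events at rate $\bar p_1$ and in ZZ events at rate $p_1$. We assume $0<p_1<1$. For $R=1$ the steady state is that of Ref. [5]. An overline on an observable denotes its ensemble average.

Rotating the lattice sends $p_2\to\bar p_2$, so we take $p_2\le1/2$. Rotating it and exchanging X with Z sends $p_1\to\bar p_1$; we call this duality. At $p_2=0$, for every $R$, the product of Z along any row and the product of X along any column are conserved.

## III. Calculation Technique

### A. Stabilizers and flows

We identify sets of sites with vectors in $\mathbb F_2^N$, and write $X_A$ and $Z_A$ for the corresponding Pauli strings. Up to signs, the stabilizer group is generated by the $X_A$ with $A$ in a subspace $V$ and the $Z_A$ with $A\in V^\perp$. A measurement on bond $b$ acts as

$$
\text{XX}:\ V\to V+\{0,b\},\qquad \text{ZZ}:\ V\to V\cap b^\perp .\tag{2}
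$$

Both maps preserve inclusion. Adding an XX event to a history, or deleting a ZZ event, can therefore only enlarge the final $V$.

Sooner or later all XX checks are measured in succession, followed by all ZZ checks. This fixes the state up to signs and, for $p_2=0$, an encoded qubit that no two-site operator can detect. Steady-state two-point functions therefore do not depend on the initial state. We start from $|+\rangle=|+\rangle^{\otimes N}$ at time $-T$, observe at time $0$, and let $T\to\infty$. The *depth* of time $t$ is $s=-t$.

An *X-flow* is a time-dependent set $A(t)$ with two properties. It can change only by adding $b$ at an XX event on $b$, and $|A\cap b|$ is even at every ZZ event on $b$. A *Z-flow* is defined with XX and ZZ exchanged. By Eq. (2) and induction on the events:

- $V$ consists of the final values of X-flows.
- $V^\perp$ consists of the final values of Z-flows that start from $\emptyset$.

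Flows are the Pauli webs of Ref. [9].

We also view a history as a graph. Its vertices are the events and its edges are the worldline pieces between them, four at each vertex. An X-flow occupies an even number of edges at an XX vertex, and all or none at a ZZ vertex. An edge that reaches time $0$ is *final*. An *X-cluster* is a connected component of the subgraph of XX vertices.

We use the Harris-FKG inequality for Poisson processes [10, Thm. 20.4]. It says that two square-integrable functions are nonnegatively correlated if both increase when ZZ events are added and decrease when XX events are added.

### B. Order parameter

As in Refs. [3,5], let $\mathcal X_{\alpha\beta}=\overline{\langle X_\alpha X_\beta\rangle^2}$. This is the probability that $\{\alpha,\beta\}\in V$. Define $\mathcal Z_{\alpha\beta}$ likewise, and set

$$
q_X=\limsup_{L\to\infty}\frac1L\sum_{\beta\in{\rm row}(\alpha)}\mathcal X_{\alpha\beta},\qquad
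q_Z=\limsup_{L\to\infty}\frac1L\sum_{\beta\in{\rm column}(\alpha)}\mathcal Z_{\alpha\beta}.
$$

All our lower bounds also hold for the lower limits.

By duality $q_X(p_1)=q_Z(\bar p_1)$, and by Eq. (2) $q_Z$ is nondecreasing in $p_1$. One threshold, $p_c=\inf\{p_1:q_Z>0\}$, therefore describes both orders. Z order is present above $p_c$ and absent below it. X order is present below $1-p_c$ and absent above it. A smooth crossover would require $p_c=0$.

## IV. Results

### A. Behavior at small $p_1$

**Result 1.** *Suppose $\mu=24Rp_1/(\bar p_1\bar p_2)<1$. For sites at distance $r$ in the maximum norm,*

$$
\mathcal Z_{\alpha\beta}\le2\mu^{\lfloor r/(R+1)\rfloor}.\tag{3}
$$

*For sites in the same row,*

$$
\mathcal X_{\alpha\beta}\ge\prod_{n\ge1}(1-\mu^n)^{2R+2}>0.\tag{4}
$$

*Hence $0<p_c<1$ for every $p_2$ and $R$.*

For the nearest-neighbor circuit, $q_Z=0$ throughout $p_1<1/49$, and by duality $q_Z>0$ throughout $p_1>48/49$. It cannot be analytic along any path joining these strips.

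*Proof.* Call a horizontal nearest-neighbor pair a *link*. A link is a *wall* of a set if exactly one of its sites is in the set. Cut the time axis of each link into *segments* at the XX events on that link, which have rate $\lambda=\bar p_1\bar p_2/2R$. Let a ZZ event on $b$ join the current segments of all walls of $b$, of which there are at most four. This groups the segments and ZZ events into components.

Starting from the final segment of a given link, consider chains of $n$ distinct ZZ events connected through distinct segments. Each step contributes three factors to their expected number:

- at most $\int e^{-\lambda|t|}dt=2/\lambda$ for an uncut time interval;
- at most $2p_1$ for the rate of the next event;
- at most $3$ for the next link.

The uncut intervals are disjoint, so their probabilities multiply. Such a chain therefore exists with probability at most $(12p_1/\lambda)^n=\mu^n$. Each step advances a distance of at most $R+1$.

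Now take a Z-flow starting from $\emptyset$, and a union $C$ of components. Let $A_C$ be the sum of the bonds by which the flow jumps at events of $C$. The flow has no wall on a link at the initial time or at any XX event on that link. Only final segments can therefore contribute to the walls of $A_C$. These walls are exactly those walls of $A(0)$ whose final segments lie in $C$.

To prove Eq. (3), let $n=\lfloor r/(R+1)\rfloor\ge1$ and suppose $A(0)=\{\alpha,\beta\}$. Let $C$ consist of the components of the final segments of the two links at $\alpha$. If neither starts a chain of $n$ events, $C$ stays within distance $r-1$ of $\alpha$. Then $A_C$ has the same walls as $\{\alpha\}$, so the two sets differ by a union of rows. Both miss the column opposite $\alpha$, so $A_C=\{\alpha\}$. This is impossible, because a sum of bonds has even size. One of the two links must therefore start a chain, which gives Eq. (3).

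To prove Eq. (4), repeat the construction using only the links of one row, and restrict all sets to that row. Any subset of a ring has an even number of walls, so each component carries an even number of final walls.

The sites $\alpha,\beta$ divide the row into two arcs. Suppose that no component of a final segment on the first arc reaches the second arc. Then every element of $V^\perp$ has an even number of walls on the first arc, and contains both or neither of $\alpha,\beta$. Hence $\{\alpha,\beta\}\in V$.

At most two links of the first arc lie at each distance $k\ge1$ from the second. Each violates our supposition with probability at most $\mu^{\lceil k/(R+1)\rceil}$. These events are monotone in the same direction, and the Harris-FKG inequality gives Eq. (4). ∎

For $R=1$ and $p_2=0$, the components in one row are those of continuum percolation, with cut rate $\bar p_1/2$ and bridge rate $p_1$. Their radius has an exponential tail when the bridge rate is the smaller [11]. The same proof then gives $q_X>0$ for all $p_1<1/3$.

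### B. Without subsystem symmetry, $p_2>0$

When every bond carries both checks, a different argument reaches far beyond small $p_1$.

**Result 2.** *On any graph with $N$ sites, measure XX and ZZ on bond $b$ at rates $x_b$ and $z_b\le x_b/2$, starting from $|+\rangle$. At all times,*

$$
\frac1N\sum_{\alpha}\sum_{\beta\ne\alpha}\mathcal Z_{\alpha\beta}\le1.\tag{5}
$$

*In our circuit it follows that $q_Z=0$ for $p_1\le p_2/(2-p_2)$, for every $R$. In particular, $p_c\ge1/3$ at $p_2=1/2$.*

The proof compares the circuit with a quantum XY model. It adapts Fortuin's comparison of random-cluster measures [12] and the Poisson representation of quantum spin systems [13].

*Proof.* Let $n(A)$ count the Z-flows from $\emptyset$ to $A$. Flows form a vector space, so $n(A)=n(\emptyset)\,\mathbf 1[A\in V^\perp]$. Both factors increase with ZZ events and decrease with XX events. The Harris-FKG inequality gives

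$$
\mathcal Z_{\alpha\beta}\le\overline{n(\{\alpha,\beta\})}\,\Big/\,\overline{n(\emptyset)}.\tag{6}
$$

Consider the vector $\sum_An(A)Z_A|+\rangle$. A ZZ event multiplies it by $1+Z_b$, and an XX event multiplies it by $(1+X_b)/2$. Its average after a time $T$ is

$$
|\Psi\rangle=e^{TG}|+\rangle,\qquad G=\sum_b\Big[z_bZ_b+\frac{x_b}2(X_b-1)\Big].
$$

Work in the eigenbasis of $Y$, with phases chosen so that $X$ flips a spin with amplitude $1$. Then $|+\rangle$ has positive entries, and $Z_b$ flips two spins with amplitude $\pm1$. The nonzero off-diagonal entries of $G$ are $x_b/2\pm z_b\ge0$, so $|\Psi\rangle$ has nonnegative entries.

The operator $(\sum_\alpha Y_\alpha)^2$ is diagonal and nonnegative in this basis. Also $\langle+|Y_\alpha Y_\beta=-\langle+|Z_\alpha Z_\beta$ for $\alpha\neq\beta$. Therefore

$$
0\le\langle+|\Big(\sum_\alpha Y_\alpha\Big)^2|\Psi\rangle=N\,\overline{n(\emptyset)}-\sum_\alpha\sum_{\beta\ne\alpha}\overline{n(\{\alpha,\beta\})}.
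$$

Together with Eq. (6), this is Eq. (5).

In our circuit the vertical bonds impose the stronger condition, $2p_1\bar p_2\le\bar p_1p_2$, which is $p_1\le p_2/(2-p_2)$. Translation invariance then bounds the column average of $\mathcal Z$ by $2/L$. ∎

### C. Long checks, $R\to\infty$

**Result 3.** *For every $p_1$ and $p_2$, including $p_2=0$,*

$$
\lim_{R\to\infty}q_X=Q(p_1),\qquad\lim_{R\to\infty}q_Z=Q(\bar p_1).
$$

By monotonicity, for any $\epsilon>0$ and all large $R$, both orders are present throughout $1/3+\epsilon\le p_1\le2/3-\epsilon$. With Result 1 this gives three phases: X order alone, coexistence, and Z order alone. At $p_2=1/2$, Result 2 shows that the two transitions converge to $1/3$ and $2/3$. It also follows that the factor $1/2$ in Result 2 is optimal.

By duality it suffices to treat $q_X$. We define certificates for the presence and absence of X order on a tree, compute their probabilities, and transfer them to the lattice.

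**The limiting tree.** Write $p$ for the fraction of ZZ checks, and measure lengths in units of $R$. Explore the graph outward from the final edge of a site. Each vertex leads to a partner chosen among $2R$ sites of a row or column, so a bounded exploration revisits a worldline with probability $O(1/R)$. Any ball of fixed radius, with its vertex positions, thus converges in law to a ball in a random tree. Balls around distinct sites become independent.

In the tree, an edge runs for an exponential time of mean $1$, unless it first reaches depth $0$. It ends at a vertex, which is of type ZZ with probability $p$. Three independent branches leave this vertex. Two continue in the same time direction and one runs in the opposite direction.

An *X-anchor* is an XX vertex from which an infinite path of XX vertices leads away from the root and stays in a bounded region of spacetime. Z-anchors are defined in the same way.

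For $p<2/3$ there are $\theta>0$ and $\ell_0$ such that an XX vertex deeper than $\ell_0$ is, with probability at least $\theta$, an anchor whose path stays within distance $\ell_0$. To see this, ignore the boundary at depth $0$. On entering a fresh worldline, follow it both ways to the first ZZ vertices. The XX vertices passed lead to fresh worldlines, and their mean number is $2\bar p/p>1$.

This branching random walk is symmetric under each coordinate reflection. Choose $n$ with $(2\bar p/p)^n>8$. Each closed octant then contains more than one $n$th-generation descendant on average. This remains true if we keep only lineages that stay within some fixed distance. Repeating the construction, always in an octant pointing back toward the start, gives a supercritical branching process in a bounded region, as claimed.

Dually, Z-anchors occur for $p>1/3$. For $p\le1/3$ the ZZ branching process dies out, and there are none.

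An *X-certificate* for an edge is a finite set of edges in its branch that contains the edge itself and obeys the X-flow rule at every vertex of the branch except X-anchors. None of its edges may run outward to depth $0$. A *Z-certificate* obeys the Z-flow rule except at Z-anchors, and its edges may run to depth $0$. Vertices where the rule fails are *loose ends*.

**Probabilities of the certificates.** Consider two properties of an edge: "has an X-certificate" and "has no Z-certificate". They obey the same recursion:

- An edge running outward to depth $0$ does not have the property.
- An edge ending at an XX vertex has it if and only if at least one of the three next edges does.
- An edge ending at a ZZ vertex has it if and only if all three do.

Anchors cause no exception, because the next vertex on an anchor's path is again an anchor. These are the message-passing rules of erasure decoding [14].

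Fix either property. Let $u(s)$ and $v(s)$ be its probabilities for edges starting at depth $s$ and pointing to the past and the future, respectively. With

$$
F(u,v)=\bar p\,[1-(1-u)^2(1-v)]+p\,u^2v,
$$

the recursion gives

$$
u(s)=\int_s^\infty e^{s-r}F(u(r),v(r))\,dr,\qquad v(s)=\int_0^se^{r-s}F(v(r),u(r))\,dr.\tag{7}
$$

Both functions are nondecreasing. Indeed, moving the final time later preserves X-certificates. Moving it earlier preserves the existence of a Z-certificate: we truncate the certificate, and add the path of any loose end whose path now reaches the boundary.

The limits at $s=\infty$ therefore exist, and satisfy $u=F(u,v)$ and $v=F(v,u)$. Subtracting gives

$$
u-v=(u-v)\,[\bar p(1-u)(1-v)+p\,uv].
$$

The bracket is less than $1$, so the limits have a common value $x$. It solves

$$
F(x,x)-x=x(1-x)(2-3p-x)=0.
$$

An edge ending at an X-anchor has an X-certificate. It has no Z-certificate, since that would have to contain the whole infinite path. Thus $x>0$ for $p<2/3$, for either property. Z-anchors likewise give $x<1$ for $p>1/3$. In both cases we conclude that $x=1$, $2-3p$ or $0$ in the three ranges of Eq. (1).

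Differentiating Eq. (7) gives $u'=u-F(u,v)$ and $v'=F(v,u)-v$. These equations conserve

$$
H(u,v)=\bar p\,[2u+2v-1+(1-u)^2(1-v)^2]+p\,u^2v^2-2uv,
$$

because $\partial_uH=2v'$ and $\partial_vH=-2u'$. Since $v(0)=0$,

$$
\bar p\,u(0)^2=H(x,x)=4\int_0^xy(1-y)(2-3p-y)\,dy.
$$

The right side equals $1-2p$, $p(2-3p)^3$ or $0$ in the three ranges. For the root edge, therefore,

$$
\Pr(\text{X-certificate})=\Pr(\text{no Z-certificate})=\sqrt{Q(p)}.\tag{8}
$$

**Transfer to the lattice.** We must now join the loose ends to each other. Let a *sector* be a row if $p_2=0$, and the whole torus otherwise. Every X-cluster lies in one sector.

Take $p_1<p<2/3$ and a history $\omega'$ with parameter $p$. Obtain a history $\omega$ with parameter $p_1$ by independently deleting ZZ events and adding XX events. X-flows of $\omega'$ remain X-flows of $\omega$, with the same loose ends. Call an XX vertex of $\omega'$ *big* if it belongs to a connected set of $k$ XX vertices of $\omega'$, all within $\ell R$ lattice spacings and time $\ell$ of it. The Appendix proves the following.

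**Lemma.** *Fix $\ell$ large and $\nu>0$. Take $k$, then $R$, then $L$ large enough. One can select at most one X-cluster of $\omega$ per sector, each adjacent to at least three final edges, so that the expected number of big vertices of depth at most $\ell$ outside the selected clusters is at most $\nu N$.*

*Lower bound.* We may assume $p_1<2/3$. Fix $\epsilon>0$. By Eq. (8), we can choose $n$, $\ell$ and $M$ so that, with probability at least $\sqrt{Q(p)}-\epsilon$:

- the root has an X-certificate within graph distance $n$;
- its loose ends have depth less than $\ell$, and their paths stay within distance $\ell-3$;
- the ball of radius $2n$ has at most $M$ edges.

For any $k$ and all large $R$, a lattice site then has such a certificate in $\omega'$, with big loose ends, with probability at least $\sqrt{Q(p)}-2\epsilon$. Call the site *certified* if these loose ends all lie in selected clusters. By the last condition, one vertex serves at most $M$ sites. Taking $\nu=\epsilon/M$, the mean fraction of certified sites is at least $\sqrt{Q(p)}-3\epsilon$.

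Add the certificates of two certified sites $\alpha,\beta$ in one row. The number of occupied worldlines in each sector is even at time $0$ and in the distant past. Its parity changes only at loose ends, so each sector contains an even number of them. Join them in pairs by paths in the selected cluster. The sum is an X-flow of $\omega$ with final value $\{\alpha,\beta\}$.

The average of $\langle X_\alpha X_\beta\rangle^2$ over pairs in a row is thus at least the square of the certified fraction of that row. Jensen's inequality, followed by $\epsilon\to0$ and $p\downarrow p_1$, gives $\liminf_Rq_X\ge Q(p_1)$.

*Upper bound.* Apply the same construction to Z-certificates. For $p_1>1/3$, use the dual Lemma with $1/3<p<p_1$. For $p_1\le1/3$, take $p=p_1$, since there are no loose ends. The event $E_\alpha$ that $\alpha$ has such a certificate has probability at least $1-\sqrt{Q(p)}-2\epsilon$. It depends only on events within a distance of $\alpha$ that does not grow with $L$.

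Suppose $\alpha$ is certified and $\beta$ is far away. Extend each loose end through its selected Z-cluster to a final edge other than those of $\alpha$ and $\beta$. The resulting Z-stabilizer contains $\alpha$ but not $\beta$, so $\langle X_\alpha X_\beta\rangle=0$. The same holds if $\beta$ is certified. Since $E_\alpha$ and $E_\beta$ are independent, averaging over pairs gives

$$
q_X\le\big(\sqrt{Q(p)}+2\epsilon\big)^2+2\epsilon
$$

for all large $R$. Letting $\epsilon\to0$ and $p\to p_1$ completes the proof. ∎

At the self-dual point $Q=1/8$, compared with about $0.06$ measured for $R=1$ in Ref. [5]. In the coexistence range we can write $Q(p)=(1-2p)/(1-p)+(3p-1)^3$. Each limiting order parameter is thus also singular where the other one appears.

### D. Entanglement entropy

Consider now any finite list of X-strings and Z-strings of bounded support, with all translates measured at fixed rates. On a rectangle $\Lambda$, discard the X-checks that cross the boundary and truncate the Z-checks that do. Start from $|0\rangle^{\otimes\Lambda}$, so that $V=0$.

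**Result 4.** *For all rates, the mean steady-state entanglement entropy between the two halves of an $L\times L$ square is $o(L^2)$.*

*Proof.* Starting earlier only enlarges $V$, so the state at time $0$ has a limit $V_\Lambda$. Let $D(\Lambda)=\overline{\dim V_\Lambda}$. Split $\Lambda$ into $\Lambda_1$ and $\Lambda_2$, and run all three systems with the same events. Then

$$
V_{\Lambda_1}\oplus V_{\Lambda_2}\subseteq V_\Lambda.\tag{9}
$$

This follows by induction on the events. An X-check across the cut enlarges only the right side. A Z-check across the cut imposes two constraints on the left side, and only their sum on the right. All other checks act on both sides alike.

The entropy in bits is $\dim V_\Lambda$ minus the dimensions of its subspaces supported in $\Lambda_1$ and in $\Lambda_2$. Hence

$$
\overline S\le D(\Lambda)-D(\Lambda_1)-D(\Lambda_2).
$$

By Eq. (9), $D$ is superadditive, and $0\le D(\Lambda)\le|\Lambda|$. Packing a large rectangle with copies of a fixed one shows that $D(\Lambda)/|\Lambda|$ converges to its supremum as both sides grow. The volume terms in the bound on $\overline S$ therefore cancel. ∎

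The proof applies unchanged in any dimension.

## V. Summary and Outlook

The nearest-neighbor Bacon-Shor circuit has a sharp spin glass transition for every $p_2$. If its orders coexist around $p_1=p_2=1/2$, as the data of Ref. [5] indicate, then that region is a separate phase. On the isotropic line its two boundaries lie in $[1/3,2/3]$. For long finite-range checks we have proved this three-phase structure, with and without subsystem symmetry, and found the limiting order parameters exactly.

Several questions remain open. For $R=1$ we have not proved coexistence, located the transitions, or derived the $L\ln L$ entanglement reported at $p_2=0$. For $p_2\ne1/2$ we have shown $\limsup_R p_c\le1/3$, but not convergence of $p_c$. Result 4 relies on its boundary condition and does not cover the torus.

Finally, if the transition at $p_2=0$ is direct for $R=1$, it must split at some finite range. Finding that range would help identify what, beyond subsystem symmetry, protects the nearest-neighbor critical point.

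## Appendix: Connecting large clusters

We prove the Lemma by sprinkling [15] and a block argument of the kind used for spread-out percolation [16]. Let $d=1$ if $p_2=0$ and $d=2$ otherwise. Constants $c,C>0$ below do not depend on $k$, $R$ or $L$.

Tile the spacetime of each sector with boxes of duration $\ell$ and spatial sides between $2\ell R$ and $4\ell R$. Locate each vertex at its left or upper site. Let $B^*$ be a box $B$ together with all boxes touching it, and let $B^{**}$ be the next such enlargement. Using only events on the worldlines of $B^{**}$, call $B$ *good* if:

1. $B$ contains at least $\delta R^d$ big vertices.
2. One X-cluster of $\omega$ contains all but fewer than $\varepsilon R^d$ of the big vertices in $B^*$, and covers three worldlines of $B^{**}$ from end to end.

For large $\ell$, an XX vertex in the deeper half of a box is big with limiting probability at least $\theta$, for every $k$. Neighborhoods of distinct worldlines are asymptotically independent. By Chebyshev's inequality, condition 1 holds with probability tending to one as $R\to\infty$, for some $\delta>0$ independent of $k$. Take $\varepsilon<\delta/2$.

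**Preparing condition 2.** Call a worldline of $B^{**}$ *light* if it carries at most $K$ events of $\omega'$. Choose $K$ large. By the Poisson tail and Markov's inequality, with probability at least $1-\varepsilon$ the other worldlines carry at most $2^{-K}R^d$ events, and there are at most $CR^d$ events in all. Fix such an $\omega'$.

The big vertices of $B^*$ lie in at most $CR^d/k$ X-clusters of $\omega'$. Call a family of these clusters *substantial* if it contains at least $\varepsilon R^d/3$ big vertices of $B^*$. It then meets at least $\varepsilon R^d/(6K)$ light worldlines.

For a suitable fixed $m=m(\ell)\ge2$, any two sites of $B^{**}$ are joined within it by at least $cR^{m-d}$ walks of $m$ bonds. To construct them, move horizontally and then, if $d=2$, vertically, choosing each intermediate site within $R/4$ of waypoints spaced at most $R/2$ apart.

The light worldlines of two substantial families are thus joined by at least $c(\varepsilon/6K)^2R^{m+d}$ walks, with $c$ independent of $K$. At most $(m+1)4^m2^{-K}R^{m+d}$ walks visit a worldline that is not light, and $O(R^{m+d-1})$ repeat a site. For large $K$, order $R^{m+d}$ self-avoiding walks through light worldlines remain.

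**Sprinkling.** Call such a walk *open* if, during $B^{**}$, all ZZ events on its worldlines are deleted and each of its bonds gains an XX event. This has probability of order $R^{-m}$. The expected number of open walks is therefore $W\ge cR^d$.

Janson's inequality [17, Thm. 2.18] bounds the probability that none is open by $e^{-W^2/\Delta}$. Here $\Delta$ sums the probability that both walks are open over all ordered pairs, identical pairs included, that require a common deletion or addition. There are two kinds of pairs:

- If the walks share a site, their union is a connected graph with some number $j$ of sites and at least $j-1$ bonds. There are $O(R^{d+j-1})$ such pairs, each of probability $O(R^{1-j})$.
- Otherwise a ZZ event of $\omega'$ connects the walks. Since their worldlines are light, there are $O(R^{d+2m})$ such pairs, each of probability $O(R^{-2m})$.

Hence $\Delta\le CR^d$, and the failure probability is at most $e^{-cR^d}$. There are at most $4^{CR^d/k}$ pairs of families. For large $k$, with probability tending to one, every pair of substantial families is joined by an open walk, including pairs of equal families.

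Assume this and condition 1. Some X-cluster of $\omega$ must contain a substantial family. Otherwise we could divide the clusters of $\omega$ into two groups, each containing a substantial family, with no open walk between them. For the same reason, the clusters outside this one do not form a substantial family. An open walk from its family to itself supplies the three worldlines. Thus $B$ is good with probability at least $1-2\varepsilon$ for large $R$.

**Joining the boxes.** The clusters of adjacent good boxes share a vertex, since each contains more than half of the big vertices of either box. Goodness has a fixed finite range of dependence. The good boxes therefore dominate independent site percolation with a density that tends to one as $\varepsilon\to0$ [18]. By the planar Peierls argument, any two boxes in the top layer of a sector are connected through good boxes with probability at least $1-\varepsilon'$. Here $\varepsilon'\to0$ with $\varepsilon$, uniformly in large $L$.

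In each sector, fix one top box. If it is good, select the full X-cluster of $\omega$ that contains its cluster; this is adjacent to three final edges. A top box connected to it has fewer than $\varepsilon R^d$ big vertices outside the selected cluster. By the Cauchy-Schwarz inequality, the event that a top box is not so connected contributes at most $C\sqrt{\varepsilon'}R^d$ vertices on average, with $C$ depending only on $\ell$. There are at most $N/R^d$ top boxes, so taking $\varepsilon$ small proves the Lemma. ∎
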